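\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Reverse Riesz inequality on metric cones]{A short proof of the reverse Riesz inequality on metric cones with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M=(0,\infty)_r\times Y$ be a metric cone of dimension $d\ge3$ and let $H=\Delta+V_0/r^2$, where $V_0\in C^\infty(Y)$ and $\Delta_Y+V_0+(d-2)^2/4>0$. D.~He found the exact range of $p$ for which
\[
\|H^{1/2}f\|_p\lesssim\|\nabla f\|_p+\|f/r\|_p,
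\]
together with sharp Lorentz endpoint estimates for this inequality and for the Riesz transform $\nabla H^{-1/2}$. We give a short proof of these results. It rests on one elementary solution of $\partial_s^2u=Hu$ and on reflection across $s=0$. It uses no resolvent parametrix on the cone, no eigenfunction expansion and no Bessel functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a Riemannian manifold with gradient $\nabla$ and non-negative Laplacian $\Delta$, the norms $\|\nabla f\|_p$ and $\|\Delta^{1/2}f\|_p$ agree when $p=2$. Strichartz \cite{Str} asked when they are comparable for other $p$. One direction is the boundedness of the Riesz transform $\nabla\Delta^{-1/2}$, and the other is called the reverse Riesz inequality; see \cite{CoDu,AC} for general criteria.

Metric cones are a basic class of examples in which the answer depends on $p$. Let $(Y,h)$ be a closed Riemannian manifold of dimension $d-1\ge2$, and give $M=(0,\infty)_r\times Y$ the metric $dr^2+r^2h$ and its Riemannian measure $\mu$. Let $V_0$ be a smooth real function on $Y$ such that
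\begin{equation}\label{positivity}
\Delta_Y+V_0+\Bigl(\frac{d-2}{2}\Bigr)^2>0,
\end{equation}
and denote the lowest eigenvalue of this operator by $\mu_0^2$, with $\mu_0>0$. Let $H$ be the Friedrichs extension of $\Delta+V_0/r^2$ from $C_c^\infty(M)$, and put $R=\nabla H^{-1/2}$. Li \cite{Li} found the range of boundedness of $R$ for $V_0=0$. Hassell and Lin, building on \cite{GH}, treated non-zero potentials.

\begin{theorem}[\cite{HL}]\label{thmHL}
Let $Y$ be connected and $V_0\not\equiv0$. Then $R$ is bounded on $L^p$ exactly when $p_0<p<p_1$, where
\[
p_0=\frac{d}{\min\left(\frac{d+2}{2}+\mu_0,\,d\right)},\qquad
p_1=\frac{d}{\max\left(\frac d2-\mu_0,\,0\right)}.
\]
\end{theorem}

He \cite{He} added endpoint estimates and solved the reverse problem, whose range can be larger than the dual interval $(p_1',p_0')$. That proof starts from the resolvent construction of \cite{HL}. It applies $H$ term by term to a Bessel series for the resolvent in order to exhibit a cancellation, called harmonic annihilation, and obtains counterexamples from hypergeometric integrals. The later paper \cite{He2} proves a reverse inequality with a Hardy term on every complete manifold, but for the Laplacian without potential, where no thresholds occur.

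In this note we reprove the two theorems of \cite{He} by a direct argument. No result of \cite{Li,HL,He,He2} is used.

\subsection{Main results}

We write $\|\cdot\|_{(p,q)}$ for the quasi-norm of the Lorentz space $L^{p,q}(M)$, and
\[
|\nabla_Hf|=\bigl(|\nabla f|^2+|f/r|^2\bigr)^{1/2}.
\]
All inequalities are stated for $f\in C_c^\infty(M)$, and \eqref{positivity} is assumed throughout.

\begin{mainthm}[\cite{He}]\label{thm1}
The operator $R$ is bounded on $L^p$ for $p_0<p<p_1$. If $p=p_0$, or $p=p_1<\infty$, then
\begin{equation}\label{Rend}
\|Rf\|_{(p,\infty)}\le C\|f\|_{(p,q)}
\end{equation}
holds for $q=1$. It fails for every $1<q\le\infty$, provided, when $p=p_1$, that $V_0\not\equiv0$ on some component of $Y$ on which $\mu_0$ is attained.
\end{mainthm}

The principal result is the following.

\begin{mainthm}[\cite{He}]\label{thm2}
Let $1<p<\infty$. The inequality
\begin{equation}\label{RR}
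\|H^{1/2}f\|_p\le C\|\nabla_Hf\|_p
\end{equation}
holds if and only if
\begin{equation}\label{range}
p_*:=\frac{d}{\min\left(\frac{d+4}{2}+\mu_0,\,d\right)}<p<p_0'=\frac{d}{\max\left(\frac{d-2}{2}-\mu_0,\,0\right)}.
\end{equation}
If $p=p_*$, or $p=p_0'<\infty$, then
\begin{equation}\label{RRend}
\|H^{1/2}f\|_{(p,\infty)}\le C\|\nabla_Hf\|_{(p,q)}
\end{equation}
holds for $q=1$ and fails for every $1<q\le\infty$.
\end{mainthm}

\begin{remark}
The proviso in Theorem~\ref{thm1} is not written in the statement in \cite{He}, but it is needed: for the Laplacian on $\mathbb R^d\setminus\{0\}$ one has $p_1=d$, and $R$ is bounded on every $L^{d,q}$. Both theorems include the case in which the lower endpoint equals $1$. There the power-type counterexamples of \cite{He} do not apply in general, and we use Lemma~\ref{test}(b) instead.
\end{remark}

\subsection{Motivation}

Put
\[
\sigma=\frac{d-2}{2}-\mu_0,\qquad N=d-2\sigma=2+2\mu_0>2.
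\]
Suppose that $Y$ is connected, let $u_0>0$ be the lowest eigenfunction of the operator in \eqref{positivity}, and define
\begin{equation}\label{Ps}
\phi=r^{-\sigma}u_0(y),\qquad P_s=\phi\,\frac{s}{(s^2+r^2)^{(N+1)/2}}\quad(s>0).
\end{equation}
The function $P_s$ plays the role of a Poisson kernel with pole at the tip of the cone. We have
\begin{equation}\label{P1}
P_1\simeq\min\bigl(r^{-\sigma},\,r^{-(d+1-\sigma)}\bigr),
\end{equation}
and for $1<p<\infty$ the range \eqref{range} reads $\sigma<d/p<d+1-\sigma$. So Theorem~\ref{thm2} says that \eqref{RR} holds exactly when $P_1\in L^p$.

The proof makes this visible. Let $L$ be an operator on a closed manifold that agrees with $H$ near a fixed annulus. The difference of the Poisson extensions of $f$ for $H$ and for $L$ vanishes on the annulus at $s=0$, so it continues across $s=0$ by odd reflection. Its $L^1$ norm is controlled by testing against $P_1$. Interior regularity then shows that, on the annulus,
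\[
H^{1/2}f=L^{1/2}(\chi f)+O\Bigl(\int_M|f|P_1\,d\mu\Bigr),
\]
where $\chi$ is a cutoff. Rescaling this one estimate gives both thresholds and both endpoint bounds. A matching lower bound, again obtained from $P_s$, gives sharpness.

Several ingredients have a history. Conjugation by $\phi$ is the ground state transform; see \cite{Davies}, and \cite{MiSe} for inverse-square potentials. The quotient $P_s/\phi$ is the Poisson kernel of the Bessel operator \cite{MuSt}, and self-similar solutions issuing from the singularity of a Hardy potential are studied in \cite{BJKP}. The square root as a Dirichlet-to-Neumann map, and reflection of the extension, are familiar from \cite{CS}. Comparison with a model operator up to a Hardy-type error is the strategy of \cite{KMVZZ,FMS}, which use heat kernel bounds. Localisation at scale $r$ appears in \cite{Carron,He2}. Our power-type test functions are variants of those in \cite{GH,He}, and Lemma~\ref{test}(b) is modelled on the degeneracy of $W^{1,p}$ for $p<1$ \cite{Peetre}. The contribution of this note is to combine \eqref{Ps} with reflection, so that no kernel estimate on the cone is needed.

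\subsection{Outline}

Section~\ref{sec2} contains the identity satisfied by $P_s$, the comparison estimate and two real-variable lemmas. Theorem~\ref{thm1} is proved in Section~\ref{sec3} and Theorem~\ref{thm2} in Section~\ref{sec4}. These two sections are independent of each other.

\section{Preliminaries}\label{sec2}

We may assume that $Y$ is connected. Indeed, $H$ is a direct sum over the components of $Y$, and $\sigma$ is the largest of the corresponding exponents. We shall prove the strong estimates on an open interval of $d/p$, and the restricted weak estimates on its closure. These intervals grow when $\sigma$ decreases, so the estimates pass to the direct sum. Counterexamples are placed on a component where $\mu_0$ is attained.

Besides H\"older's inequality and Marcinkiewicz interpolation in Lorentz spaces \cite[Section~1.4]{Grafakos}, we use three classical facts.

\begin{enumerate}
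\item[(F1)] The Friedrichs extension of a weighted Laplacian generates a positivity preserving semigroup \cite[Chapter~1]{Davies}. For a non-negative self-adjoint operator $T$,
\begin{equation}\label{subord}
e^{-s\sqrt T}=\frac{s}{2\sqrt\pi}\int_0^\infty e^{-s^2/4t}\,e^{-tT}\,t^{-3/2}\,dt.
\end{equation}
\item[(F2)] Solutions of a homogeneous elliptic equation with smooth coefficients in an open set $U$ are smooth. Hence, by the closed graph theorem, $\|u\|_{C^2(K)}\le C_K\|u\|_{L^1(U)}$ for every such solution and every compact $K\subset U$.
\item[(F3)] If $L=\Delta_X+W$ is strictly positive on a closed manifold $X$, with $W$ smooth, then $L^{-1/2}$ is a pseudodifferential operator of order $-1$ \cite{Seeley}. Pseudodifferential operators of order $0$ on $X$ are bounded on $L^p$, $1<p<\infty$, and of weak type $(1,1)$ \cite[Chapters~I and~VI]{Stein}.
\end{enumerate}

\subsection{Poisson semigroup on the cone}

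Since $H=-\partial_r^2-\frac{d-1}{r}\partial_r+r^{-2}(\Delta_Y+V_0)$, the choice of $\sigma$ gives $H\phi=0$ pointwise. Consequently
\begin{equation}\label{radial}
H\bigl(\phi\,g(r)\bigr)=-\phi\Bigl(g''+\frac{N-1}{r}g'\Bigr),
\end{equation}
and $\langle H(\phi v),\phi v\rangle=\int|\nabla v|^2\phi^2\,d\mu$ for $v\in C_c^\infty(M)$. Thus $\phi^{-1}H\phi$ is the Laplacian with weight $\phi^2$. By (F1), $e^{-tH}$ and $e^{-s\sqrt H}$ preserve positivity.

\begin{lemma}\label{explicit}
For $s\ge0$ and $t>0$ we have $e^{-s\sqrt H}P_t=P_{s+t}$.
\end{lemma}

\begin{proof}
The operator $\partial_s^2+\partial_r^2+\frac{N-1}{r}\partial_r$ annihilates $(s^2+r^2)^{-(N-1)/2}$, and hence also its $s$-derivative. By \eqref{radial}, $\partial_s^2P_s=HP_s$ pointwise. The map $s\mapsto P_s$ is smooth into $L^2$, and $\|P_s\|_2=cs^{-N/2}$. Also $|\nabla_HP_s|\in L^2$, because $N>2$. Using radial cutoffs with gradient $O(1/r)$, we see that $P_s$ lies in the form domain of $H$. As $HP_s\in L^2$, it lies in the domain of $H$.

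Now $w(s)=P_{s+t}-e^{-s\sqrt H}P_t$ is bounded in $L^2$, with $w(0)=0$ and $w''=Hw$. The function $\|w(s)\|_2^2$ has second derivative $2\|w'\|_2^2+2\langle Hw,w\rangle\ge0$. Being convex, bounded, non-negative and zero at $s=0$, it vanishes.
\end{proof}

Positivity and self-adjointness now give, for $f\in C_c^\infty(M)$,
\begin{equation}\label{upper}
\int_M|e^{-s\sqrt H}f|\,P_1\,d\mu\le\int_M|f|\,P_{s+1}\,d\mu.
\end{equation}
The next lemma is a converse, needed only for the counterexamples.

\begin{lemma}\label{lower}
There are $b>1$ and $s_0>1$ such that, with $A=\{b^{-1}\le r\le b\}$,
\[
\int_Ae^{-s\sqrt H}f\,d\mu\gtrsim\int_MfP_s\,d\mu\qquad\text{for all }s\ge s_0\text{ and }0\le f\in C_c^\infty(M).
\]
\end{lemma}

\begin{proof}
Let $G=3P_2-P_1-P_6$. The ratio $G/P_1$ depends only on $r$. It tends to $3\cdot2^{-N}-1-6^{-N}<0$ as $r\to0$, and to $-1$ as $r\to\infty$. So $G\le C\mathbf 1_A$ for suitable $b$ and $C$. Since $|\partial_s\log P_s|\le N/s$, for all large $s$ we have
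\[
e^{-s\sqrt H}G=3P_{s+2}-P_{s+1}-P_{s+6}\ge\tfrac12P_s.
\]
Therefore $C\int_Ae^{-s\sqrt H}f\,d\mu\ge\langle e^{-s\sqrt H}f,G\rangle\ge\frac12\langle f,P_s\rangle$.
\end{proof}

\subsection{Comparison with a closed manifold}

Fix $b$ and $A$ as above, and let $\Omega=\{(3b)^{-1}<r<3b\}$. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ on an open neighbourhood $\Omega'$ of $A$.

Give $X=(\mathbb R/4b\mathbb Z)\times Y$ a smooth metric that agrees with the cone metric on $\Omega$. Choose smooth functions $\tilde\phi>0$ and $\theta\ge0$ on $X$, with $\theta\not\equiv0$, such that $\tilde\phi=\phi$ and $\theta=0$ on $\Omega$. Set
\[
L=\Delta_X+W,\qquad W=\theta-\tilde\phi^{-1}\Delta_X\tilde\phi.
\]
Then $L=H$ on $\Omega$, and $\langle L(\tilde\phi v),\tilde\phi v\rangle=\int_X(|\nabla v|^2+\theta|v|^2)\tilde\phi^2$. So the lowest eigenvalue $\kappa^2$ of $L$ is positive. The semigroup $e^{-s\sqrt L}$ preserves positivity, as for any Schr\"odinger operator on $X$. Testing against the positive lowest eigenfunction gives
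\begin{equation}\label{L1}
\|e^{-s\sqrt L}g\|_{L^1(X)}\lesssim e^{-\kappa s}\|g\|_{L^1(X)}.
\end{equation}

\begin{proposition}\label{compare}
For every $f\in C_c^\infty(M)$,
\[
\sup_A\bigl|H^{1/2}f-L^{1/2}(\chi f)\bigr|\lesssim\int_M|f|\,P_1\,d\mu.
\]
\end{proposition}

\begin{proof}
On $[0,\infty)\times\Omega'$ consider
\begin{equation}\label{defu}
u(s)=e^{-s\sqrt H}f-e^{-s\sqrt L}(\chi f).
\end{equation}
The functions $f$ and $\chi f$ lie in the domains of all powers of $H$ and $L$ respectively, so $u$ is smooth up to $s=0$. It satisfies $\partial_s^2u=Hu$ and $u(0)=0$. Its odd extension in $s$ is therefore a $C^2$ solution of the same elliptic equation on $\mathbb R\times\Omega'$.

Since $P_1\simeq1$ on $\Omega$, \eqref{upper} and \eqref{L1} give
\begin{equation}\label{uL1}
\|u(s)\|_{L^1(\Omega')}\lesssim\int_M|f|\,P_{s+1}\,d\mu+e^{-\kappa s}\|\chi f\|_1,\qquad s\ge0.
\end{equation}
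For $s\le1$ we have $P_{s+1}\le2P_1$, so the right-hand side is $\lesssim\int|f|P_1\,d\mu$. By (F2) on $(-1,1)\times\Omega'$, the same quantity bounds $\partial_su(0)=L^{1/2}(\chi f)-H^{1/2}f$ on $A$.
\end{proof}

\subsection{A Hardy-type lemma}

Let $\delta_\rho(r,y)=(\rho r,y)$. The homogeneity of $H$ gives
\begin{equation}\label{scaling}
H^{1/2}(f\circ\delta_\rho)=\rho\,(H^{1/2}f)\circ\delta_\rho,\qquad
|\nabla_H(f\circ\delta_\rho)|=\rho\,|\nabla_Hf|\circ\delta_\rho.
\end{equation}
The following lemma turns an estimate on $A$ into an estimate on $M$.

\begin{lemma}\label{hardy}
Let $\alpha<\beta$. Consider a family of pairs $(F,g)$ of non-negative functions on $M$ that is invariant under $(F,g)\mapsto(F\circ\delta_\rho,g\circ\delta_\rho)$ for all $\rho>0$. Suppose that, with uniform constants, each pair satisfies
\[
F\lesssim\ell+\int_Mg\,\min(r^{\alpha-d},r^{\beta-d})\,d\mu\quad\text{on }A
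\]
for some function $\ell\ge0$ such that
\begin{equation}\label{local}
\|\ell\|_{L^{1,\infty}(A)}\lesssim\|g\|_{L^1(\Omega)},\qquad
\|\ell\|_{L^p(A)}\lesssim_p\|g\|_{L^p(\Omega)}\quad(1<p<\infty).
\end{equation}
Then
\begin{align*}
\|F\|_{(p,\infty)}&\lesssim\|g\|_{(p,1)}&&\text{if }1\le p<\infty\text{ and }\alpha\le d/p\le\beta,\\
\|F\|_p&\lesssim\|g\|_p&&\text{if }1<p<\infty\text{ and }\alpha<d/p<\beta.
\end{align*}
\end{lemma}

\begin{proof}
Apply the hypothesis with $\rho=b^{2k}$, $k\in\mathbb Z$, and scale back. The sets $\delta_\rho A$ tile $M$, and we obtain $F\lesssim\Lambda+Sg$. Here $\Lambda$ is the rescaled function $\ell$ on each tile, and
\[
Sg(z)=\int_M\min\bigl\{(r'/r)^\alpha,(r'/r)^\beta\bigr\}\,g(z')\,\frac{d\mu(z')}{r'^{\,d}},
\]
with $z=(r,y)$ and $z'=(r',y')$. The sets $\delta_\rho\Omega$ have bounded overlap. Summing $p$-th powers or distribution functions in \eqref{local} therefore gives $\|\Lambda\|_p\lesssim\|g\|_p$ for $1<p<\infty$ and $\|\Lambda\|_{(1,\infty)}\lesssim\|g\|_1$. As $L^{p,1}\subset L^p\subset L^{p,\infty}$, the term $\Lambda$ obeys both conclusions.

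If $\alpha\le d/p\le\beta$, the minimum is at most $(r'/r)^{d/p}$. Since $r^{-d/p'}\in L^{p',\infty}$,
\[
Sg(z)\le r^{-d/p}\int_Mg(z')\,r'^{-d/p'}\,d\mu(z')\lesssim r^{-d/p}\|g\|_{(p,1)}.
\]
Since $r^{-d/p}\in L^{p,\infty}$, the operator $S$ maps $L^{p,1}$ to $L^{p,\infty}$. Interpolation gives its boundedness on $L^p$ in the open range.
\end{proof}

\subsection{Test functions}

Fix $0\le\psi\in C_c^\infty((1,2))$ with $\int\psi=1$.

\begin{lemma}\label{test}
Let $1<q\le\infty$ and $1\le p<\infty$.
\begin{enumerate}
\item[(a)] The functions $f_n^\pm=n^{-1}r^{1-d/p}\,\psi(\pm n^{-1}\log r)$ satisfy $\|\nabla_Hf_n^\pm\|_{(p,q)}\to0$.
\item[(b)] There are $0\le f_n^0\in C_c^\infty(\{(6b)^{-1}<r<(3b)^{-1}\})$ with $\int f_n^0\,d\mu\simeq1$ and $\|\nabla_Hf_n^0\|_{(1,q)}\to0$.
\end{enumerate}
All these functions vanish on $\Omega$ when $n$ is large.
\end{lemma}

\begin{proof}
(a) We have $|\nabla_Hf_n^\pm|\lesssim n^{-1}r^{-d/p}\mathbf 1_{\{a\le r\le ae^n\}}$, where $a=e^n$ or $a=e^{-2n}$. The decreasing rearrangement of the right-hand side is $\lesssim n^{-1}\max(t,a^d)^{-1/p}$ and vanishes for $t>Ca^de^{dn}$. Hence $\|\nabla_Hf_n^\pm\|_{(p,q)}\lesssim n^{1/q-1}$.

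(b) On $\mathbb R$, let $\psi_n(x)=(nx)^{-1}\psi(-n^{-1}\log x)$ for $x>0$, and $\psi_n(x)=0$ otherwise. This is an approximate identity supported in $(0,e^{-n})$, and $\psi_n\to0$ in $L^{1,q}(\mathbb R)$ by the computation in (a). Choose a step function $0\le\gamma_n\le\psi_n$ with $\int\gamma_n\ge\frac12$.

Fix $n$ and let $m\to\infty$. Then $\gamma_n*\psi_m\to\gamma_n$ in $L^1\subset L^{1,q}$. Also $(\gamma_n*\psi_m)'\to0$ in $L^{1,q}$, since it is a fixed finite linear combination of translates of $\psi_m$. So, if $m=m(n)$ is large enough, the functions $\xi_n=\gamma_n*\psi_m\in C_c^\infty((0,1))$ tend to $0$ in $L^{1,q}$ together with their derivatives, while $\frac12\le\int\xi_n\le1$. Take $f_n^0=\xi_n(6br-1)$.
\end{proof}

\section{Endpoint estimates: Proof of Theorem~\ref{thm1}}\label{sec3}

\subsection{The Lorentz estimate}

For $f\in C_c^\infty(M)$ we have $|f|\le C_fP_1$, so $\|e^{-s\sqrt H}f\|_2\lesssim_f(1+s)^{-N/2}$ by Lemma~\ref{explicit}. It follows that $H$ is injective and that $H^{-1/2}f=\int_0^\infty e^{-s\sqrt H}f\,ds$ converges in $L^2$. The weight that replaces $P_1$ is
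\[
Q=\int_1^\infty P_s\,ds=\frac{\phi}{(N-1)(1+r^2)^{(N-1)/2}}\simeq\min\bigl(r^{-\sigma},\,r^{\sigma+1-d}\bigr).
\]

\begin{lemma}\label{compare2}
For every $f\in C_c^\infty(M)$,
\[
\|H^{-1/2}f-L^{-1/2}(\chi f)\|_{C^2(A)}\lesssim\int_M|f|\,Q\,d\mu.
\]
\end{lemma}

\begin{proof}
With $u$ as in \eqref{defu}, let
\[
v(s)=\int_s^\infty u(t)\,dt=e^{-s\sqrt H}H^{-1/2}f-e^{-s\sqrt L}L^{-1/2}(\chi f).
\]
This function is smooth on $[0,\infty)\times\Omega'$, solves $\partial_s^2v=Hv$, and has $\partial_sv(0)=0$. So its even extension is a $C^2$ solution on $\mathbb R\times\Omega'$. Integrating \eqref{uL1} gives $\|v(s)\|_{L^1(\Omega')}\lesssim\int|f|Q\,d\mu$ for all $s$, and (F2) finishes the proof.
\end{proof}

Now apply Lemma~\ref{hardy} to the pairs $(|Rf|,|f|)$, with
\[
\ell=|\nabla L^{-1/2}(\chi f)|,\qquad\alpha=\sigma+1,\qquad\beta=d-\sigma.
\]
Its hypotheses follow from \eqref{scaling}, Lemma~\ref{compare2} and (F3). Since $d/p_0=\min(\beta,d)$ and $d/p_1=\max(\alpha,0)$, this proves the positive assertions of Theorem~\ref{thm1}.

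\subsection{Counterexamples}

Suppose that \eqref{Rend} holds for some $q>1$. With the functions of Lemma~\ref{test}, set
\[
g_n=f_n^+/r\ \text{ if }p=p_1,\qquad g_n=f_n^-/r\ \text{ if }p=p_0>1,\qquad g_n=f_n^0/r\ \text{ if }p=p_0=1.
\]
In each case $\int g_nQ\,d\mu\simeq1$ and $\|g_n\|_{(p,q)}\to0$. So $v_n=H^{-1/2}g_n$ satisfies $\nabla v_n\to0$ in measure. Integrating Lemma~\ref{lower} over $s\ge s_0$ gives $\int_Av_n\,d\mu\gtrsim1$. By Lemma~\ref{compare2}, $v_n$ is bounded in $C^2(A)$. Hence a subsequence converges in $C^1(A)$ to a constant $c>0$.

Let $p=p_1$. By Proposition~\ref{compare}, $|Hv_n|=|H^{1/2}g_n|\lesssim\int g_nP_1\,d\mu\lesssim e^{-2n}$ on $A$. Passing to the limit in distributions gives $cV_0/r^2=0$ in the interior of $A$, contrary to $V_0\not\equiv0$.

Let $p=p_0$. For large $n$, $g_n$ is supported in $\{r<(3b)^{-1}\}$. Lemma~\ref{compare2} applied to $g_n\circ\delta_\rho$ gives
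\[
\|v_n\circ\delta_\rho\|_{C^2(A)}\lesssim\rho^{\sigma+1-d},\qquad\rho\ge1.
\]
So a further subsequence converges locally in $C^1$ on the connected set $\{r\ge b^{-1}\}$. The limit has zero gradient, equals $c$ on $A$, and tends to $0$ as $r\to\infty$. This is again a contradiction, and Theorem~\ref{thm1} is proved.\qed

\section{Reverse Riesz problem: Proof of Theorem~\ref{thm2}}\label{sec4}

\subsection{Boundedness}

We apply Lemma~\ref{hardy} to the pairs $(|H^{1/2}f|,|\nabla_Hf|)$, which form a dilation invariant family by \eqref{scaling}. Take
\[
\ell=|L^{1/2}(\chi f)|,\qquad\alpha=\sigma,\qquad\beta=d+1-\sigma.
\]
By Proposition~\ref{compare} and \eqref{P1}, on $A$ we have
\[
|H^{1/2}f|\lesssim\ell+\int_M\frac{|f|}{r}\,rP_1\,d\mu\lesssim\ell+\int_M|\nabla_Hf|\,\min(r^{\alpha-d},r^{\beta-d})\,d\mu.
\]
The bounds \eqref{local} follow from (F3), because
\[
L^{1/2}(\chi f)=L^{-1/2}\nabla^*\bigl(\nabla(\chi f)\bigr)+L^{-1/2}(W\chi f)
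\]
and $|\nabla(\chi f)|+|\chi f|\lesssim\mathbf 1_\Omega|\nabla_Hf|$. Since $d/p_*=\min(\beta,d)$ and $d/p_0'=\max(\alpha,0)$, Lemma~\ref{hardy} yields \eqref{RR} in the range \eqref{range}, and \eqref{RRend} with $q=1$ at both endpoints.

\subsection{Unboundedness}

\begin{lemma}\label{nonlocal}
Let $1\le p<\infty$. If $0\le f\in C_c^\infty(M)$ vanishes on $\Omega$, then
\[
\|H^{1/2}f\|_{(p,\infty)}\gtrsim\int_MfP_1\,d\mu.
\]
\end{lemma}

\begin{proof}
Put $m=\int fP_1\,d\mu$, and assume $m>0$. By \eqref{subord}, $s^{-1}e^{-s\sqrt H}f$ is non-increasing in $s$. On $A$, where $f=0$, its limit as $s\to0$ is $-H^{1/2}f$. Hence $-H^{1/2}f\ge s_0^{-1}e^{-s_0\sqrt H}f$ on $A$. As $P_{s_0}\simeq P_1$, Lemma~\ref{lower} gives
\[
\int_A|H^{1/2}f|\,d\mu\ge c_1m.
\]
On the other hand, $|H^{1/2}f|\le C_1m$ on $A$ by Proposition~\ref{compare}. So $|H^{1/2}f|\ge c_1m/(2\mu(A))$ on a set of measure at least $c_1/(2C_1)$.
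\end{proof}

Let $1\le p<\infty$ and $1<q\le\infty$. By \eqref{P1}, the functions of Lemma~\ref{test} satisfy
\begin{align*}
\int_Mf_n^+P_1\,d\mu&\simeq\int_0^\infty r^{\sigma-d/p}\,\psi\Bigl(\frac{\log r}{n}\Bigr)\frac{dr}{nr}\ge1&&\text{if }d/p\le\sigma,\\
\int_Mf_n^-P_1\,d\mu&\simeq\int_0^\infty r^{d+1-\sigma-d/p}\,\psi\Bigl(-\frac{\log r}{n}\Bigr)\frac{dr}{nr}\ge1&&\text{if }d/p\ge d+1-\sigma,
\end{align*}
and $\int f_n^0P_1\,d\mu\simeq1$. By Lemmas~\ref{test} and~\ref{nonlocal}, the inequality \eqref{RRend} therefore fails whenever $d/p\le\sigma$, or $d/p\ge d+1-\sigma$, or $p=1$. This includes both endpoints. Taking $q=p$, it also shows that \eqref{RR} fails for every $p\in(1,\infty)$ outside \eqref{range}. Theorem~\ref{thm2} is proved.\qed

\begin{thebibliography}{99}

\bibitem{AC} P.~Auscher and T.~Coulhon, Riesz transform on manifolds and Poincar\'e inequalities, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 4 (2005), 531--555.

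\bibitem{BJKP} K.~Bogdan, T.~Jakubowski, P.~Kim and D.~Pilarczyk, Self-similar solution for Hardy operator, arXiv:2203.02039.

\bibitem{CS} L.~Caffarelli and L.~Silvestre, An extension problem related to the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260.

\bibitem{Carron} G.~Carron, Riesz transform on manifolds with quadratic curvature decay, \emph{Rev. Mat. Iberoam.} 33 (2017), 749--788.

\bibitem{CoDu} T.~Coulhon and X.~T. Duong, Riesz transforms for $1\le p\le2$, \emph{Trans. Amer. Math. Soc.} 351 (1999), 1151--1169.

\bibitem{Davies} E.~B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{FMS} R.~L. Frank, K.~Merz and H.~Siedentop, Equivalence of Sobolev norms involving generalized Hardy operators, arXiv:1807.09027.

\bibitem{Grafakos} L.~Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

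\bibitem{GH} C.~Guillarmou and A.~Hassell, Resolvent at low energy and Riesz transform for Schr\"odinger operators on asymptotically conic manifolds.~I, \emph{Math. Ann.} 341 (2008), 859--896.

\bibitem{HL} A.~Hassell and P.~Lin, The Riesz transform for homogeneous Schr\"odinger operators on metric cones, \emph{Rev. Mat. Iberoam.} 30 (2014), 477--522.

\bibitem{He} D.~He, On the reverse inequality of Riesz transform on metric cone with potential, arXiv:2511.18365.

\bibitem{He2} D.~He, Riesz transform on complete Riemannian manifolds via harmonic annihilation, arXiv:2612.03371.

\bibitem{KMVZZ} R.~Killip, C.~Miao, M.~Visan, J.~Zhang and J.~Zheng, Sobolev spaces adapted to the Schr\"odinger operator with inverse-square potential, \emph{Math. Z.} 288 (2018), 1273--1298.

\bibitem{Li} H.-Q. Li, La transformation de Riesz sur les vari\'et\'es coniques, \emph{J. Funct. Anal.} 168 (1999), 145--238.

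\bibitem{MiSe} P.~D. Milman and Yu.~A. Semenov, Global heat kernel bounds via desingularizing weights, \emph{J. Funct. Anal.} 212 (2004), 373--398.

\bibitem{MuSt} B.~Muckenhoupt and E.~M. Stein, Classical expansions and their relation to conjugate harmonic functions, \emph{Trans. Amer. Math. Soc.} 118 (1965), 17--92.

\bibitem{Peetre} J.~Peetre, A remark on Sobolev spaces. The case $0<p<1$, \emph{J. Approx. Theory} 13 (1975), 218--228.

\bibitem{Seeley} R.~T. Seeley, Complex powers of an elliptic operator, \emph{Proc. Sympos. Pure Math.} 10, Amer. Math. Soc., 1967, 288--307.

\bibitem{Stein} E.~M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Str} R.~S. Strichartz, Analysis of the Laplacian on the complete Riemannian manifold, \emph{J. Funct. Anal.} 52 (1983), 48--79.

\end{thebibliography}

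\end{document}
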